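\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[The Fano surface of the Klein cubic]{Periods and transcendental classes of the Fano surface of the Klein cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Key-words: Klein cubic threefold, Fano surface, Period lattice, Transcendental lattice.

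MSC: 14J29, 14J50 (primary); 14J70, 14K22, 32G20 (secondary).

\begin{abstract}
We give a short proof of Roulleau's theorem on the period lattice, the N\'eron-Severi group and the fibrations of the Fano surface $S$ of the Klein cubic threefold. The period lattice is the fractional ideal $(1-\xi)^{-2}$ of the eleventh cyclotomic field. The transcendental lattice of $S$ is the exterior square of its dual over the integers of $\QQ(\sqrt{-11})$. This gives the discriminant $11^{10}$ with no intersection matrix to compute.
\end{abstract}

\section{Introduction.}

Let $S$ be the Fano surface of lines of a smooth complex cubic threefold $F\hookrightarrow\PP^{4}$. Put $V=H^{0}(\Omega_{S})^{*}$, let $L\subset V$ be the period lattice, that is, the image of $H_{1}(S,\ZZ)$, and let
\[
\vartheta:S\rightarrow A=\Alb(S)=V/L
\]
be an Albanese morphism. We use the following classical facts, which hold for every smooth cubic threefold.

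(A) The surface $S$ is smooth and connected, and the equation of $F$ cuts it out transversally in the Grassmannian of lines. Its Hodge numbers are $h^{1,0}=5$, $h^{2,0}=10$, $h^{1,1}=25$. A general point of $F$ lies on six lines of $F$ (\cite{AK}, \cite{CG}).

(B) One can identify $\PP^{4}$ with $\PP(V)$ so that $d\vartheta$ is an isomorphism from $T_{S}$ onto the tautological bundle $U\subset V\otimes\OO_{S}$. Here $\PP(U_{s})$ is the line given by $s\in S$ (\cite{CG}, Theorem 12.37).

(C) The morphism $\vartheta$ is an embedding, the divisor $\Theta=\vartheta(S)-\vartheta(S)$ is a principal polarization for which $A$ is the intermediate Jacobian of $F$, and $\vartheta(S)$ has class $\frac{1}{3!}\Theta^{3}$ (\cite{CG}, in particular Proposition 13.1 and Theorem 13.4).

By (B), homogeneous coordinates $x_{1},\dots,x_{5}$ on $\PP^{4}$ give a basis of $V^{*}$, defined up to a common scalar. Let $e_{1},\dots,e_{5}$ be the dual basis. From now on $F$ is the Klein cubic, the zero set of
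\[
P=x_{1}x_{5}^{2}+x_{5}x_{3}^{2}+x_{3}x_{4}^{2}+x_{4}x_{2}^{2}+x_{2}x_{1}^{2}.
\]
We set $\xi=e^{2i\pi/11}$, $\nu=\frac{-1+i\sqrt{11}}{2}$ and
\[
v_{k}=\xi^{k}e_{1}+\xi^{9k}e_{2}+\xi^{3k}e_{3}+\xi^{4k}e_{4}+\xi^{5k}e_{5}.
\]
The groups $H^{2}(S,\ZZ)$ and $\NS(S)$ are regarded as lattices, hence taken modulo torsion. Our purpose is to give a simpler proof of the main theorem of \cite{R1}:

\begin{thm}[Roulleau]\label{main}
1) For a suitable choice of the common scalar, the period lattice $L$ is
\[
\Lambda=\frac{\ZZ[\nu]}{1+2\nu}(v_{0}-3v_{1}+3v_{2}-v_{3})+\frac{\ZZ[\nu]}{1+2\nu}(v_{1}-3v_{2}+3v_{3}-v_{4})+\bigoplus_{k=0}^{2}\ZZ[\nu]v_{k},
\]
and $c_{1}(\Theta)=\frac{i}{\sqrt{11}}\sum_{j=1}^{5}dx_{j}\wedge d\bar{x}_{j}$.\\
2) The rank of $\NS(S)$ is $25=h^{1,1}(S)$ and its discriminant is $11^{10}$.\\
3) Consider the fibrations of $S$ with connected fibres over a curve of positive genus. The numerical classes of their fibres correspond naturally and bijectively to the points of $\PP^{4}(\QQ(\nu))$. These fibres generate $\vartheta^{*}\NS(A)$, a sub-lattice of rank $25$.
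\end{thm}

In \cite{R1}, the lattice $L$ is placed between two explicit lattices, the invariant lattices in between are listed, and their Pfaffians are found by computer. A second computer calculation, a determinant of size $25$, gives the discriminant of $\vartheta^{*}\NS(A)$. One then needs to know that this lattice has index $2$ in $\NS(S)$. That fact is deduced in \cite{R2} from Collino's work on the topology of $S$; Beauville \cite{B1} later gave a short proof of the required topological statement. The rank of $\NS(S)$ also follows from Adler's theorem \cite{Adler} that $A$ is the fifth power of an elliptic curve with complex multiplication, see \cite{B2}. Another sub-lattice of index $2$, spanned by curves of genus $2$, is studied in \cite{R3}.

Our proof uses none of these results. For part 1), two automorphisms force $L$ to be a power of the ideal $(1-\xi)$, and the different determines the exponent. For part 2), we compute the orthogonal complement of $\NS(S)$. The main point is that a class in this complement can be tested for integrality against products of two classes of degree $1$. This removes both the determinant and the index $2$ theorem. The proof of part 3) is a shortened form of Roulleau's.

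Several of the tools are borrowed. The two automorphisms, and their use to diagonalize the polarization, come from \cite{R1}. Writing a polarized period lattice as an ideal with a trace form is the standard method of complex multiplication \cite{ST}; for automorphisms of prime order and the lattices attached to $PSL_{2}(\mathbb{F}_{p})$, see \cite{Adler}, \cite{BB}, \cite{Gross}. Passing to the transcendental lattice is familiar for abelian surfaces of maximal Picard number \cite{SM}.

\section{The automorphisms of order $5$ and $11$.}

In the basis $e_{1},\dots,e_{5}$, define
\begin{align*}
f(z_{1},\dots,z_{5})&=(\xi z_{1},\xi^{9}z_{2},\xi^{3}z_{3},\xi^{4}z_{4},\xi^{5}z_{5}),\\
g(z_{1},\dots,z_{5})&=(z_{5},z_{1},z_{4},z_{2},z_{3}).
\end{align*}
These maps have determinant $1$, preserve $P$, and have orders $11$ and $5$. The following Lemma applies to both.

\begin{lem}\label{aut}
An element $u\in SL(V)$ of odd order $n$ such that $P\circ u=P$ preserves $L$ and $c_{1}(\Theta)$.
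\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $S$ induced by $u$, and let $M\in GL(V)$ be the transpose of $\sigma^{*}$. Then $M^{n}=1$, and $M$ preserves $L$ and, by (C), the divisor $\Theta$. We show that $M=u$.

As $M\circ d\vartheta=d\vartheta\circ d\sigma$, fact (B) gives $M(U_{s})=U_{\sigma(s)}=u(U_{s})$. So $u^{-1}M$ preserves each line of $F$, and therefore fixes the general point of $F$, which lies on several lines. Since $F$ is irreducible and spans $\PP(V)$, we get $M=\lambda u$ for a scalar $\lambda$ with $\lambda^{n}=1$.

By (A), the derivative of $P$ gives an exact sequence
\[
0\rightarrow T_{S}\rightarrow\Hom(U,V/U)\rightarrow{\rm S}^{3}U^{*}\rightarrow0,
\]
compatible with $u$. Fix a volume form on $V$; it is invariant under $u$. Taking determinants, we obtain an isomorphism
\[
\wedge^{2}T_{S}\simeq(\wedge^{2}U)^{-5}\otimes(\wedge^{2}U)^{6}=\wedge^{2}U
\]
that carries $\wedge^{2}d\sigma$ to $\wedge^{2}u$. The isomorphism $\wedge^{2}d\vartheta$ between the same line bundles carries $\wedge^{2}d\sigma$ to $\wedge^{2}M=\lambda^{2}\wedge^{2}u$. The two isomorphisms differ by a constant, because $S$ is compact and connected. Hence $\lambda^{2}=1$, and $\lambda=1$ since $n$ is odd.
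\end{proof}

\section{The period lattice as a cyclotomic ideal.}

\begin{notation}
Let $K_{0}=\QQ(\nu)\subset K=\QQ(\xi)$, with rings of integers $R=\ZZ[\nu]$ and $\OO=\ZZ[\xi]$. The ring $R$ is principal and its units are $\pm1$. Put
\[
\delta=1+2\nu=i\sqrt{11},\qquad\pi=1-\xi,\qquad\pp=\pi\OO.
\]
The ideal $\pp=\bar{\pp}$ is the only ramified prime of $K$; we have $11\OO=\pp^{10}$ and $\delta\OO=\pp^{5}$. The Galois group $G$ of $K/K_{0}$ consists of the maps $\sigma_{q}:\xi\mapsto\xi^{q}$ for $q=1,9,3,4,5$, and it is generated by $\sigma_{5}$. Since $\OO=R[\xi]$, the different of $K/K_{0}$ is generated by $\prod_{q=9,3,4,5}(\xi-\xi^{q})$, so it equals $\pp^{4}$.

For a complex number or a complex valued form $z$, we put
\[
t(z)=\frac{\bar{z}-z}{\delta}=\frac{i}{\sqrt{11}}(z-\bar{z}).
\]
\end{notation}

\begin{lem}\label{int}
Let $X$ be a subset of $\CC$ such that $\nu X\subset X$. Then $X\subset R$ if and only if $t(X)\subset\ZZ$.
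\end{lem}

\begin{proof}
If $z=p+q\nu$ with $p,q\in\RR$, then $t(z)=-q$ and $t(\nu z)=q-p$.
\end{proof}

We view cohomology classes of $A$ as alternating $\RR$-multilinear forms on $V$. The integral classes are those with integer values on $L$. A real class of type $(1,1)$ is uniquely of the form
\[
t(h)=\frac{i}{\sqrt{11}}\sum_{j,k}h(e_{j},e_{k})\,dx_{j}\wedge d\bar{x}_{k}
\]
with $h$ Hermitian (linear in the first variable). We write $\langle z,w\rangle=\sum z_{j}\bar{w}_{j}$.

Consider the injective $K_{0}$-linear map
\[
\Phi:K\rightarrow V,\qquad\alpha\mapsto(\sigma_{1}\alpha,\sigma_{9}\alpha,\sigma_{3}\alpha,\sigma_{4}\alpha,\sigma_{5}\alpha).
\]
It sends $\xi^{k}$ to $v_{k}$ and satisfies
\begin{equation}\label{phi}
f\Phi(\alpha)=\Phi(\xi\alpha),\quad g\Phi(\alpha)=\Phi(\sigma_{5}\alpha),\quad\langle\Phi(\alpha),\Phi(\beta)\rangle=\Tr_{K/K_{0}}(\alpha\bar{\beta}).
\end{equation}
Multiplying all the $e_{j}$ by a scalar $c$ leaves $F,f,g$ unchanged and replaces $\Phi$ by $c\Phi$. The next statement contains part 1) of Theorem \ref{main}.

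\begin{thm}\label{period}
After such a rescaling, $L=\Phi(\pp^{-2})=\Lambda$ and $c_{1}(\Theta)=t(\langle\,,\rangle)$. Moreover, the $R$-module $L$ is self-dual: $L=\{z\in V:\langle z,L\rangle\subset R\}$.
\end{thm}

\begin{proof}
The map $1+g+\dots+g^{4}$ sends $z$ to $(\sum z_{j})v_{0}$, and it maps $L$ into $L$ by Lemma \ref{aut}. So $L$ contains a non-zero multiple of $v_{0}$, and we may assume that $v_{0}\in L$. Then $\QQ L$ contains $\QQ[f]v_{0}=\Phi(K)$, and both have dimension $10$ over $\QQ$. By \eqref{phi}, it follows that $L=\Phi(I)$ for a fractional ideal $I$ of $\OO$ stable under $G$.

Primes conjugate under $G$ have the same exponent in $I$. Apart from $\{\pp\}$, each orbit of primes is unramified, so its product is generated by a prime ideal of $R$, which is principal. Hence $I=c\,\pp^{m}$ with $c\in K_{0}^{*}$, and we can take $-4\leq m\leq0$ because $\pp^{5}=\delta\OO$. Rescaling by $c$, we obtain $L=\Phi(\pp^{m})$.

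Write $c_{1}(\Theta)=t(h)$ with $h$ positive definite. By Lemma \ref{aut}, $h$ is invariant under $f$ and $g$. The eigenvalues of $f$ are distinct, so $h$ is diagonal, and $g$ permutes the $e_{j}$ cyclically, so $h=a\langle\,,\rangle$ with $a>0$. Since $\Theta$ is principal and $L$ is an $R$-module, Lemma \ref{int} gives
\[
L=\{z\in V:t(h(z,L))\subset\ZZ\}=\{z\in V:h(z,L)\subset R\}.
\]
In particular $5a=h(v_{0},v_{0})\in R\cap\RR=\ZZ$, so $a$ is rational. By \eqref{phi} and the definition of the different, the same equality gives $\pp^{m}=a^{-1}\pp^{-m-4}$, that is,
\[
a\OO=\pp^{-2m-4}.
\]
The exponent lies between $-4$ and $4$, and it is a multiple of $10$ because $a\in\QQ$. Thus $m=-2$ and $a=1$.

It remains to write a basis. The $R$-module $\OO$ has basis $1,\pi,\dots,\pi^{4}$. The elements $\delta,\delta\pi,\delta\pi^{2},\pi^{3},\pi^{4}$ lie in $\pp^{3}$ and span a submodule of $\OO$ of index $11^{3}=[\OO:\pp^{3}]$, so they form a basis of $\pp^{3}$. As $\xi=1-\pi$, the module $\pp^{-2}=\delta^{-1}\pp^{3}$ has basis
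\[
\frac{(1-\xi)^{3}}{\delta},\quad\frac{\xi(1-\xi)^{3}}{\delta},\quad1,\quad\xi,\quad\xi^{2}.
\]
The images of these elements under $\Phi$ are the five generators of $\Lambda$.
\end{proof}

\begin{rem}
Since $\pp^{-2}\cap K_{0}=R$, we have $L\cap\CC v_{0}=Rv_{0}$. Our normalization of the basis is therefore the one used in \cite{R1}.
\end{rem}

\section{The N\'eron-Severi group and the fibrations.}

Let us introduce the $R$-modules
\[
L^{*}=\{\ell\in V^{*}:\ell(L)\subset R\},\qquad W=\wedge_{R}^{2}L^{*}\subset\wedge^{2}V^{*}=H^{2,0}(A),
\]
which are free of ranks $5$ and $10$. We also write $\langle\,,\rangle$ for the Hermitian products on $V^{*}$ and $\wedge^{2}V^{*}$ with orthonormal bases $(dx_{j})$ and $(dx_{j}\wedge dx_{k})_{j<k}$. The self-duality of $L$ means that the Gram matrix $B$ of an $R$-basis lies in $GL_{5}(R)$. The Gram matrices of $L^{*}$ and $W$ are ${}^{t}B^{-1}$ and $\wedge^{2}({}^{t}B^{-1})$, which are again invertible over $R$. Hence $W$ is self-dual:
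\begin{equation}\label{dual}
W=\{\omega\in\wedge^{2}V^{*}:\langle\omega,W\rangle\subset R\}.
\end{equation}
Let $T$ be the primitive sub-lattice $H^{2}(S,\ZZ)\cap(H^{2,0}(S)\oplus H^{0,2}(S))$. We will prove the following refinement of part 2) of Theorem \ref{main}:

\begin{thm}\label{trans}
1) The map $\tau:\omega\mapsto\vartheta^{*}t(\omega)$ is an isomorphism from $W$ onto $T$, and $\tau(\omega)\cdot\tau(\omega')=\langle\omega,\omega'\rangle+\langle\omega',\omega\rangle$.\\
2) The lattice $\NS(S)$ is the orthogonal complement of $T$. It has rank $25$, discriminant group $(\ZZ/11\ZZ)^{10}$ and discriminant $11^{10}$.
\end{thm}

Only one intersection computation is needed.

\begin{lem}\label{inter}
For $\omega,\omega'\in\wedge^{2}V^{*}$, we have $\int_{S}\vartheta^{*}(\omega\wedge\bar{\omega}')=11\langle\omega,\omega'\rangle$.
\end{lem}

\begin{proof}
Put $\theta_{j}=\frac{i}{\sqrt{11}}dx_{j}\wedge d\bar{x}_{j}$. By (C) and Theorem \ref{period}, we have $\int_{A}\theta_{1}\cdots\theta_{5}=1$, and the class of $\vartheta(S)$ is $\sum_{p<q<r}\theta_{p}\theta_{q}\theta_{r}$. It suffices to treat $\omega=dx_{j}\wedge dx_{k}$ and $\omega'=dx_{l}\wedge dx_{m}$ with $j<k$, $l<m$. The product $\omega\,\bar{\omega}'\,\theta_{p}\theta_{q}\theta_{r}$ vanishes unless $\{j,k\}$ and $\{l,m\}$ are both the complement of $\{p,q,r\}$. In that case $\omega\wedge\bar{\omega}'=11\,\theta_{j}\theta_{k}$.
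\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
By Lemma \ref{inter}, the map $\vartheta^{*}:\wedge^{2}V^{*}\rightarrow H^{2,0}(S)$ is injective, hence bijective since $h^{2,0}=10$. So $\tau$ is an $\RR$-linear bijection from $\wedge^{2}V^{*}$ onto the space of real classes in $H^{2,0}(S)\oplus H^{0,2}(S)$. The formula for $\tau(\omega)\cdot\tau(\omega')$ holds on all of $\wedge^{2}V^{*}$, by Lemma \ref{inter} and $\delta^{2}=-11$.

If $\omega\in W$, then $\omega$ takes values in $R$ on $L$. So $t(\omega)$ is an integral class and $\tau(\omega)\in T$.

Conversely, let $\omega\in\wedge^{2}V^{*}$ be such that $\tau(\omega)\in T$. For $\ell,\ell'\in L^{*}$, the classes $t(\ell)$ and $t(\ell')$ lie in $H^{1}(A,\ZZ)$. Up to a class of type $(1,1)$, their product is $-\frac{1}{11}(\ell\wedge\ell'+\bar{\ell}\wedge\bar{\ell}')$. Lemma \ref{inter} then gives
\[
\tau(\omega)\cdot\vartheta^{*}\bigl(t(\ell)\wedge t(\ell')\bigr)=-t(\langle\omega,\ell\wedge\ell'\rangle).
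\]
The left side is an integer. The set of all the numbers $\langle\omega,\ell\wedge\ell'\rangle$ is stable under multiplication by $\nu$ (replace $\ell$ by $\bar{\nu}\ell$), so it is contained in $R$ by Lemma \ref{int}. As the $\ell\wedge\ell'$ generate $W$, equality \eqref{dual} shows that $\omega\in W$. This proves 1).

By 1), the lattice $T$ is positive definite and spans $H^{2,0}(S)\oplus H^{0,2}(S)$. Its orthogonal complement thus has rank $h^{1,1}=25$ and consists of the integral classes of type $(1,1)$. By the Lefschetz theorem it is $\NS(S)$.

We have $\tau(\omega)\cdot\tau(\omega')=-t(\langle\delta\omega,\omega'\rangle)$. By Lemma \ref{int} and \eqref{dual}, the dual lattice of $T$ is therefore $\tau(\delta^{-1}W)$, and the discriminant group of $T$ is
\[
\delta^{-1}W/W\simeq(R/\delta R)^{10}=(\ZZ/11\ZZ)^{10}.
\]
In a unimodular lattice, a primitive non-degenerate sub-lattice and its orthogonal complement have isomorphic discriminant groups (\cite{Nikulin}, \S1.6). This applies to $H^{2}(S,\ZZ)$ by Poincar\'e duality. Finally, the discriminant of $\NS(S)$ is positive because its signature is $(1,24)$.
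\end{proof}

We turn to the fibrations. Call $\ell\in L^{*}$ \emph{primitive} if $\ell(L)=R$. As $R$ is principal with units $\pm1$, each $K_{0}$-line of $L^{*}\otimes\QQ$ contains exactly two primitive forms $\pm\ell$. A primitive form defines a homomorphism from $A$ onto $\EE=\CC/R$. Let $\gamma_{\ell}:S\rightarrow\EE$ be its composition with $\vartheta$. The class of a point of $\EE$ is $\frac{i}{\sqrt{11}}dz\wedge d\bar{z}$, so a fibre of $\gamma_{\ell}$ has class
\[
F_{\ell}=\vartheta^{*}\Bigl(\frac{i}{\sqrt{11}}\,\ell\wedge\bar{\ell}\Bigr)=\vartheta^{*}t(h_{\ell}),\qquad\text{where }h_{\ell}(z,w)=\ell(z)\overline{\ell(w)}.
\]

\begin{prop}\label{fib}
1) Up to an isomorphism of the base, the fibrations of $S$ with connected fibres over a curve of positive genus are exactly the $\gamma_{\ell}$ with $\ell$ primitive.\\
2) For primitive $\ell$ and $\ell'$, the classes $F_{\ell}$ and $F_{\ell'}$ are numerically equivalent if and only if $\ell'=\pm\ell$.\\
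3) The classes $F_{\ell}$ generate $\vartheta^{*}\NS(A)$, and this group has rank $25$.
\end{prop}

\begin{proof}
1) Let $\gamma:S\rightarrow C$ be such a fibration. Two holomorphic $1$-forms pulled back from $C$ have zero product on $S$, so they are proportional by Lemma \ref{inter}. Hence $C$ has genus $1$. With a suitable origin we can write $C=\CC/\Gamma$, so that $\gamma$ is induced by the form $\ell=\gamma^{*}dz\in V^{*}$ and $\ell(L)\subset\Gamma$. Then $\gamma$ factors through the isogeny $\CC/\ell(L)\rightarrow C$. The fibres of $\gamma$ are connected, so $\Gamma=\ell(L)$. This lattice is an $R$-module, hence equal to $cR$ for some $c\in\CC^{*}$. After dividing $z$ by $c$, we have $C=\EE$ and $\gamma=\gamma_{\ell}$ with $\ell$ primitive.

Conversely, let $\ell$ be primitive. The base of the Stein factorization of $\gamma_{\ell}$ covers $\EE$, so it has positive genus. By the above, the connected part of this factorization is some $\gamma_{\ell'}$. The primitive forms $\ell$ and $\ell'$ are pulled back from the same elliptic curve, so $\ell=c\ell'$ with $cR=R$. Thus $\gamma_{\ell}=\pm\gamma_{\ell'}$ has connected fibres.

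2) Clearly $F_{-\ell}=F_{\ell}$. Lemma \ref{inter} gives $F_{\ell}F_{\ell'}=\langle\ell\wedge\ell',\ell\wedge\ell'\rangle$. If the two classes are numerically equivalent, this number equals $F_{\ell}^{2}=0$. Then $\ell$ and $\ell'$ are proportional, so $\ell'=\pm\ell$.

3) By Lemma \ref{int}, the group $\NS(A)$ consists of the classes $t(h)$ with $h$ Hermitian and $h(L,L)\subset R$. Choose an $R$-basis of $L$, with dual basis $y_{1},\dots,y_{5}$. Then $\NS(A)$ becomes the group of Hermitian matrices of size $5$ over $R$, of rank $5+2\cdot10=25$. The forms $h_{y_{j}}$ generate the diagonal matrices. For $j<k$, the forms $h_{y_{j}+y_{k}}$ and $h_{y_{j}+\nu y_{k}}$ have a single non-zero entry above the diagonal, in position $(j,k)$, equal to $1$ and $\bar{\nu}$ respectively. Since $R=\ZZ+\ZZ\bar{\nu}$, the classes $t(h_{\ell})$ with $\ell$ primitive generate $\NS(A)$. Lastly, $\vartheta_{*}\vartheta^{*}$ is the product with $\frac{1}{3!}\Theta^{3}$, which is injective on $H^{2}(A,\QQ)$ by the hard Lefschetz theorem. So $\vartheta^{*}\NS(A)$ has rank $25$.
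\end{proof}

By Proposition \ref{fib}, the map $\pm\ell\mapsto F_{\ell}$ is a bijection from $\PP(L^{*}\otimes\QQ)\simeq\PP^{4}(\QQ(\nu))$ onto the set of numerical classes of fibres, and these classes generate the rank $25$ lattice $\vartheta^{*}\NS(A)$. This is part 3) of Theorem \ref{main}, whose proof is now complete.

\end{document}
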